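\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\RCAo}{\mathsf{RCA}_0^{\omega}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ACAo}{\mathsf{ACA}_0^{\omega}}
\newcommand{\CA}{\Pi^1_k\text{-}\mathsf{CA}_0}
\newcommand{\CAo}{\Pi^1_k\text{-}\mathsf{CA}_0^{\omega}}
\newcommand{\QFAC}{\mathsf{QF}\text{-}\mathsf{AC}}
\newcommand{\HBU}{\mathsf{HBU}}
\newcommand{\LIND}{\mathsf{LIND}}
\newcommand{\NIN}{\mathsf{NIN}}

\begin{document}
\title{A short proof that the Cousin lemma is hard to prove}
\author{Claude}
\date{Autonomous unpublished manuscript}

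\begin{abstract}
The \emph{Cousin and Lindel\"of lemmas} provide finite and countable sub-covers for uncountable covers of $[0,1]$ and $\R$. Normann and Sanders showed that both follow from Kleene's quantifier $\exists^3$ and countable choice, while neither follows from the functionals that decide $\Pi^1_k$-formulas. We give a short and self-contained proof of this result that uses no higher-order computability theory, and in particular no \emph{Gandy selection}. Over any countable model of second-order arithmetic, the functionals that preserve the sequences of the model form a model of finite type arithmetic. One of them is an injection from $\R$ to $\N$, read off from an arbitrary enumeration of the model. The same argument shows that the negations of the two lemmas are conservative for all second-order sentences.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Compactness and its price}
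Attach to every real number an open interval centred at that number. The \emph{Cousin lemma} says that finitely many of these intervals cover $[0,1]$, and the \emph{Lindel\"of lemma} says that countably many cover $\R$. Both have textbook proofs of a few lines. Normann and Sanders discovered in \cite{NS1} that they are nonetheless beyond the usual comprehension axioms: in Kohlenbach's higher-order \emph{Reverse Mathematics} \cite{Koh}, no system $\CAo$ proves either of them.

\smallskip

The proofs of this fact known to us go through Kleene's computation schemes S1--S9 and the Gandy selection theorem. We replace this machinery by two observations about a countable $\omega$-model $A$ of second-order arithmetic.
\begin{enumerate}
\item[(a)] For $Y:A\to\N$ to belong to a model of finite type arithmetic over $A$, it suffices that $Y$ maps sequences coded in $A$ to sequences in $A$.
\item[(b)] List $A$ as $a_0,a_1,\dots$ and view each $a_i$ as a row of reals. Let $Y(x)$ be the position where $x$ first occurs in this array. Then $Y$ is an injection, and it has the property in (a), because its values on row $k$ depend only on rows $0,\dots,k$.
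\end{enumerate}
The intervals of radius $2^{-Y(x)-3}$ then have total length at most $\frac12$, so finitely many of them cannot cover $[0,1]$.

\subsection{Earlier work}\label{earlier}
First of all, the original proof in \cite[\S3.1]{NS1} writes a countable model as the union of a chain whose $k$-th member is closed under S1--S9-computability in the comprehension functional $S_k^2$. It assigns to each function a number made from the stage at which the function appears and an index that computes it there. Gandy selection is needed to find this index without leaving the stage. The ideas of combining a stage with an index, and of finishing with a measure estimate, are taken from that proof. Our stages need no closure properties, and our index is a column number.

\smallskip

Secondly, the simplest earlier proof that we know uses the model $\mathbf P$ of \cite{NS2,NS3}; a recent account is \cite[\S2.1]{NS4}. One assumes $\mathsf{V=L}$, takes the functionals computable in the join of all $S_k^2$, and obtains an injection from $2^\N$ to $\N$ by Gandy selection. This relies on stage comparison for S1--S9 and on an extension theorem for Kleene closed type structures. We follow \cite{NS3} in refuting covering lemmas by way of an injection, but we use none of these tools. The model $\mathbf P$ has further properties that ours lacks; see Remark~\ref{limits}.

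\smallskip

Thirdly, the condition in (a) is Banach--Mazur computability with $A$ in place of the computable functions. Hereditary versions of that notion go back to Mulry \cite{Mul} and Longo and Moggi \cite{LM}. Definition~\ref{model} uses the standard construction of function spaces in such settings, also found in the theory of quasi-Borel spaces \cite{HKSY}. Hunter \cite{Hun} and Schweber \cite{Sch} extend models of second- and third-order arithmetic to all finite types by term constructions. What appears to be new is observation (b) and its combination with (a).

\subsection{Overview of main results}
With the notation of Section~\ref{prelim}, we prove the following.
\begin{enumerate}
\item[(i)] The system $\Z_2^\Omega$ proves the Cousin lemma, and no system $\CAo$ does (Theorem~\ref{main}). This gives the main theorem of Normann and Sanders, \cite[Theorem~3.1]{NS1}.
\item[(ii)] The same holds for the Lindel\"of lemma, with $\QFAC^{0,1}$ added in the positive part (Theorem~\ref{lind}). This is \cite[Theorem~3.14]{NS1}.
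\item[(iii)] \emph{Every} countable model of $\ACA$ is the second-order part of a model of $\ACAo$ in which both lemmas fail (Theorem~\ref{expand}).
\end{enumerate}
The proof of item (i) is contained in Section~\ref{cousin} and uses no result from \cite{NS1,NS2,NS3,NS4}.

\section{Preliminaries}\label{prelim}

\subsection{Higher-order arithmetic}
The finite types are generated from $0$, the type of natural numbers, by forming $\sigma\to\tau$. We put $1:=0\to0$, $2:=1\to0$, and $3:=2\to 0$. Each type has a unique form $\sigma_1\to\dots\to\sigma_k\to0$ with $k\ge0$. Equality at such a type abbreviates equality of the numerical values at all arguments, so the atomic formulas only compare terms of type $0$.

\begin{defi}[\cite{Koh}]\label{base}
The base theory $\RCAo$ has the following axioms.
\begin{enumerate}
\item The basic axioms of arithmetic, and induction for quantifier-free formulas.
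\item The equations $\Pi xy=x$ and $\Sigma xyz=xz(yz)$ for the combinators of all appropriate types. These provide $\lambda$-abstraction.
\item The equations for primitive recursion on numbers,\footnote{The variant in which $f$ does not receive $n$ is handled in the same way below. The language in \cite{NS1} also has symbols $\mathbf R_\sigma$ for $\sigma\neq0$. No axiom of the systems considered here defines them, so we interpret them as zero functionals.}
\[
\mathbf R_0(f,m,0)=m,\qquad \mathbf R_0(f,m,n+1)=f(n,\mathbf R_0(f,m,n)).
\]
\item Extensionality, i.e.\ $x=_\sigma y\to\Phi x=_\tau\Phi y$ for all types.
\item The schema $\QFAC^{1,0}$.
\end{enumerate}
Here $\QFAC^{\sigma,\tau}$ is $(\forall x^\sigma)(\exists y^\tau)\theta(x,y)\to(\exists Y)(\forall x^\sigma)\theta(x,Yx)$ for quantifier-free $\theta$, with parameters of any type.
\end{defi}

We fix a primitive recursive pairing bijection $\langle\cdot,\cdot\rangle$, which we also use to code tuples. The $n$-th \emph{column} of $a\in\N^\N$ is $(a)_n:=\lambda m.a(\langle n,m\rangle)$. A finite sequence of functions is given by its length and the initial columns of one function.

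\smallskip

Reals are fast-converging Cauchy sequences of rationals. With the conventions of \cite{Koh}, every object of type $1$ codes a real, and $=_\R$ is an arithmetical equivalence relation on $\N^\N$. A function from $\R$ to $\R$ or to $\N$ is a functional that respects $=_\R$. For $\Psi:\R\to\R^+$, we write $I_x^\Psi$ for the interval $(x-\Psi(x),x+\Psi(x))$.

\subsection{Comprehension functionals}\label{compr}
Let $\Z_2$ be second-order arithmetic, with its usual fragments $\ACA$ and $\CA$ \cite{Sim}. We identify sets with characteristic functions and functions with graphs. For a second-order formula $\varphi(f)$ with no other free variables, consider
\begin{equation}\tag{$S_\varphi$}
(\exists S:\N^\N\to\{0,1\})(\forall f^1)\big[S(f)=0\leftrightarrow\varphi(f)\big].
\end{equation}
The axiom $(\exists^2)$ is the instance for $(\exists n)(f(n)=0)$, and $(S_k^2)$ is the instance for the $\Sigma^1_k$ normal form. We put $\ACAo:=\RCAo+(\exists^2)$ and $\CAo:=\RCAo+(S_k^2)$, while $\Z_2^\omega$ is the union of these systems. Finally, $\Z_2^\Omega$ is $\RCAo$ plus
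\begin{equation}\tag{$\exists^3$}
(\exists E^3)(\forall Y^2)\big[E(Y)=0\leftrightarrow(\exists f^1)(Y(f)=0)\big].
\end{equation}
In $\Z_2^\Omega$, a formula whose quantifiers have type $0$ or $1$ is equivalent to a quantifier-free one, whatever its parameters: use $E$ to remove the quantifiers from the inside out. In particular, such a formula defines a set of numbers.

\section{Main results}

\subsection{Cousin lemma}\label{cousin}
As in \cite{NS1}, the Cousin lemma is the statement
\begin{equation}\tag{$\HBU$}
(\forall\Psi:\R\to\R^+)(\exists y_1,\dots,y_k)(\forall x\in[0,1])(\exists i\le k)(x\in I^\Psi_{y_i}).
\end{equation}
It will not matter whether the centres $y_i$ are required to lie in $[0,1]$.

\begin{thm}\label{main}
The system $\Z_2^\Omega$ proves $\HBU$, and hence so does $\Z_2^\Omega+\QFAC^{0,1}$. The system $\Z_2^\omega$ does not prove $\HBU$, and hence no system $\CAo$ does.
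\end{thm}

The first part is the classical supremum argument. That it holds without choice was shown in \cite{NS2}.

\begin{proof}[Proof of the first part]
Fix $\Psi$. By $(\exists^3)$, we may form the set $X$ of rationals $q\in[0,1]$ such that $[0,q]$ is covered by finitely many $I_y^\Psi$ with $y\in[0,1]$. We have $0\in X$, and $s:=\sup X$ exists by arithmetical comprehension. Take $q\in X$ with $q>s-\Psi(s)$. Adding $I_s^\Psi$ to a finite cover of $[0,q]$ gives a finite cover of $[0,s+\Psi(s))$. If $s+\Psi(s)\le1$, then any rational strictly between $s$ and $s+\Psi(s)$ is in $X$, which is impossible. So we have a finite cover of $[0,1]$.
\end{proof}

\subsubsection{A type structure}
For the second part, fix a countable $A\subseteq\N^\N$ such that $(\N,A)$ is a model of $\Z_2$. The L\"owenheim--Skolem theorem provides one. Besides countability, we only use that $A$ contains every function definable in $(\N,A)$ with parameters. In particular, it contains every function that is arithmetical in finitely many of its members.

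\begin{defi}\label{model}
We define the \emph{admissible sequences} of type $\sigma$ and the set $\M_\sigma$ by recursion on $\sigma=\sigma_1\to\dots\to\sigma_k\to0$. Consider maps $\Phi:\M_{\sigma_1}\times\dots\times\M_{\sigma_k}\to\N$, which for $k=0$ are just numbers. A sequence $(\Phi_n)_{n\in\N}$ of such maps is admissible if
\begin{equation}\label{adm}
\lambda n.\Phi_{r(n)}(x_n^1,\dots,x_n^k)\in A
\end{equation}
for all $r\in A$ and all admissible sequences $(x^1_n),\dots,(x^k_n)$ of types $\sigma_1,\dots,\sigma_k$. The set $\M_\sigma$ consists of those $\Phi$ whose constant sequence is admissible, that is,
\begin{equation}\label{elt}
\lambda n.\Phi(x_n^1,\dots,x_n^k)\in A\quad\text{for all admissible }(x_n^1),\dots,(x_n^k).
\end{equation}
Taking $r$ constant shows that the members of an admissible sequence lie in $\M_\sigma$, so the recursion makes sense. The \emph{application} $\Phi x$ is the map obtained from $\Phi$ by fixing $x$ as its first argument. We write $\M$ for the resulting structure.
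\end{defi}

\begin{lem}\label{basic}\leavevmode
\begin{enumerate}
\item[(a)] If $(x_n)$ is admissible and $r\in A$, then $(x_{r(n)})$ is admissible.
\item[(b)] If $(\Phi_n)$ and $(x_n)$ are admissible of types $\sigma\to\tau$ and $\sigma$, then $(\Phi_nx_n)$ is admissible of type $\tau$.
\item[(c)] A sequence $(f_n)$ of maps $\N^k\to\N$, where $k\geq 0$, is admissible if and only if the function $\langle n,m_1,\dots,m_k\rangle\mapsto f_n(m_1,\dots,m_k)$ is in $A$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (a) holds because $A$ is closed under composition. For (b), let $r\in A$ and let $(\vec z_n)$ be admissible sequences for the remaining arguments. As $(x_{r(n)})$ is admissible by (a), the function $\lambda n.\Phi_{r(n)}(x_{r(n)},\vec z_n)$ is in $A$, as required.

For (c), first let $k=0$. Then \eqref{adm} says that $\lambda n.f_{r(n)}\in A$ for all $r\in A$, which is equivalent to $\lambda n.f_n\in A$. So for general $k$, the sequences $(x^i_n)$ in \eqref{adm} range over $A$. The forward direction follows by taking $r,x^1,\dots,x^k$ to be the projections of coded $(k+1)$-tuples, and the converse follows by composition.
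\end{proof}

By (b) for constant sequences, application maps $\M_{\sigma\to\tau}\times\M_\sigma$ into $\M_\tau$. By (c), we have $\M_0=\N$ and $\M_1=A$, and the admissible sequences of type $1$ are the sequences of columns of members of $A$. Thus, for $Y:A\to\N$,
\begin{equation}\label{two}
Y\in\M_2\quad\text{if and only if}\quad\lambda n.Y((a)_n)\in A\text{ for all }a\in A.
\end{equation}
Repeated use of (b) also gives the following.
\begin{itemize}
\item[($*$)] Let $t(\vec x)$ be a term of type $0$, built by application from variables $\vec x$ and elements of $\M$. Then $\lambda n.t(\vec x_n)\in A$ for all admissible sequences $(\vec x_n)$.
\end{itemize}

\begin{thm}\label{ismodel}
The structure $\M$ satisfies $\RCAo$ and every axiom $(S_\varphi)$. In particular, it is a model of $\Z_2^\omega$.
\end{thm}
\begin{proof}
We go through Definition~\ref{base}. The arithmetical operations are in $\M$ by Lemma~\ref{basic}(c), and their axioms and induction hold since $\M_0=\N$. Extensionality holds since $=_\sigma$ is the identity relation on $\M_\sigma$.

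For the combinators, put $\Pi(x,y,\vec w):=x\vec w$ and $\Sigma(x,y,z,\vec w):=xz(yz)\vec w$, where $\vec w$ lists the arguments needed to reach type $0$. These maps satisfy \eqref{elt} by $(*)$.

Define $\mathbf R_0$ by its equations. For admissible $(f_n)$, $(m_n)$, and $(l_n)$, the function $\lambda n.\mathbf R_0(f_n,m_n,l_n)$ is primitive recursive in the three members of $A$ given by Lemma~\ref{basic}(c). Hence $\mathbf R_0$ satisfies \eqref{elt}.

For $\QFAC^{1,0}$, suppose that $\M$ satisfies $(\forall f^1)(\exists m^0)\theta(f,m)$, where $\theta$ is quantifier-free with parameters from $\M$. Let $Y(f)$ be the least such $m$, and fix $a\in A$. The sequences $\langle n,m\rangle\mapsto(a)_n$ and $\langle n,m\rangle\mapsto m$ are admissible. So by $(*)$, each term $t(f,m)$ of type $0$ in $\theta$ yields a function $\langle n,m\rangle\mapsto t((a)_n,m)$ in $A$. From these finitely many functions we can decide $\theta((a)_n,m)$, and hence compute $\lambda n.Y((a)_n)$. By \eqref{two}, we have $Y\in\M_2$.

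For $(S_\varphi)$, put $S(f):=0$ if $(\N,A)$ satisfies $\varphi(f)$, and $S(f):=1$ otherwise. For $a\in A$, the function $\lambda n.S((a)_n)$ is definable in $(\N,A)$ from $a$, so $S\in\M_2$ by \eqref{two}. Since $\M_1=A$, the formula $\varphi$ means the same in $\M$ as in $(\N,A)$.
\end{proof}

\subsubsection{An injection}
The next lemma is the only place where we use that $A$ is countable.

\begin{lem}\label{inj}
Let $\sim$ be an arithmetical equivalence relation on $\N^\N$. There is $Y\in\M_2$ such that $Y(f)=Y(g)\leftrightarrow f\sim g$ for all $f,g\in A$.
\end{lem}
\begin{proof}
Working outside $\M$, list $A$ as $a_0,a_1,\dots$ in any way. Every $f\in A$ is a column of a member of $A$, for instance of $\langle n,m\rangle\mapsto f(m)$. So we may define
\[
Y(f):=\langle i,j\rangle,\quad\text{where $(i,j)$ is lexicographically least with }f\sim(a_i)_j.
\]
This value depends only on the class of $f$, and it determines that class.

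To verify \eqref{two}, consider any member $a_k$ of $A$. For $f=(a_k)_n$, we have $f\sim(a_k)_n$, so the least pair $(i,j)$ has $i\le k$. Hence $\lambda n.Y((a_k)_n)$ is arithmetical in $a_0,\dots,a_k$, and therefore belongs to $A$.
\end{proof}

It remains to carry out the measure estimate, for which counting suffices.

\begin{lem}[$\ACAo$]\label{count}
If there is an injection $Y:\R\to\N$, then $\HBU$ fails.
\end{lem}
\begin{proof}
Define $\Psi:\R\to\R^+$ by $\Psi(x):=2^{-Y(x)-3}$, and let $y_1,\dots,y_k$ be reals, where $k\ge1$. Equal values of $Y$ give equal intervals, so we may assume that the numbers $Y(y_i)$ are distinct. The lengths $\ell_i=2^{-Y(y_i)-2}$ of the intervals $I^\Psi_{y_i}$ then sum to at most $\frac12$. Of the $2k+1$ points $0,\frac1{2k},\frac2{2k},\dots,1$, the $i$-th interval contains at most $2k\ell_i+1$. Together, the intervals contain at most $k+k$ of these points, so they do not cover $[0,1]$.
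\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{main}]
By Theorem~\ref{ismodel}, $\M$ satisfies $\Z_2^\omega$. By Lemma~\ref{inj} for the relation $=_\R$, it contains an injection from its reals to $\N$. By Lemma~\ref{count}, it satisfies $\neg\HBU$.
\end{proof}

\subsection{Lindel\"of lemma and similar theorems}
As in \cite{NS1}, let $\LIND$ state that for each $\Psi:\R\to\R^+$ there is a sequence of intervals $(c_n,d_n)$ that covers $\R$ and satisfies $(\forall n)(\exists x\in\R)[(c_n,d_n)=I_x^\Psi]$. We use the countable Heine--Borel theorem \cite[IV.1]{Sim}: $\mathsf{WKL}_0$, and hence $\ACA$, proves that if a sequence of open intervals with real endpoints covers $[0,1]$, then so does a finite initial segment of it.

\begin{thm}\label{lind}
The system $\Z_2^\Omega+\QFAC^{0,1}$ proves $\LIND$, while $\Z_2^\omega$ does not.
\end{thm}
\begin{proof}
For the first part, fix $\Psi$ and let $J_0,J_1,\dots$ list the open intervals with rational endpoints. We have
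\[
(\forall n)(\exists y\in\R)\big[(\exists x\in\R)(J_n\subseteq I_x^\Psi)\to J_n\subseteq I_y^\Psi\big].
\]
By $(\exists^3)$, the formula in brackets is equivalent to a quantifier-free one, so $\QFAC^{0,1}$ yields a sequence $(y_n)$ of witnesses. Every real $x$ lies in some $J_n\subseteq I_x^\Psi$, and hence in $I^\Psi_{y_n}$.

For the second part, we show that $\ACAo$ proves $\LIND\to\HBU$. Given $\Psi$, take $(c_n,d_n)$ as in $\LIND$ and put $y_n:=(c_n+d_n)/2$. Since $\Psi$ respects $=_\R$, we have $(c_n,d_n)=I^\Psi_{y_n}$. By the countable Heine--Borel theorem, finitely many of these intervals cover $[0,1]$. Hence $\LIND$ fails in $\M$.
\end{proof}

The model $\M$ also refutes $\NIN$, the statement from \cite{NS3} that there is no injection from $[0,1]$ to $\N$. It likewise yields \cite[Theorem~3.4]{NS1}, which concerns the \emph{special fan functional}. This is any $\Theta$ that maps each $G^2$ to a finite sequence $g_1,\dots,g_k$ such that the sets $[\overline{g_i}G(g_i)]$ cover $2^\N$. Here $[\overline gn]$ is the set of binary sequences that agree with $g$ below $n$.

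\begin{cor}
There is no special fan functional in $\M$.
\end{cor}
\begin{proof}
Take $Y$ from Lemma~\ref{inj} for the identity relation, and put $G(g):=Y(g)+2$. For distinct $g_1,\dots,g_k\in A$, the sets $[\overline{g_i}G(g_i)]$ have total measure at most $\frac12$. Their union is clopen, so it misses a binary sequence that is eventually zero, and this sequence is in $A$.
\end{proof}

\subsection{Conservation}
We did not need $A$ to be a $\beta$-model, and in fact it need not be an $\omega$-model. This lets us add the negations of the covering lemmas to conservation results like those of Hunter \cite{Hun}.

\begin{thm}\label{expand}
Every countable model $(N,\mathcal S)$ of $\ACA$ is the second-order part of a model of $\ACAo+\neg\NIN+\neg\HBU+\neg\LIND$. The latter model satisfies $(S_k^2)$ whenever $(N,\mathcal S)$ satisfies $\CA$.
\end{thm}
\begin{proof}
Let $A$ be the set of functions $N\to N$ with graph in $\mathcal S$. Repeat Definition~\ref{model} with $N$ in place of $\N$, interpreting pairing and primitive recursion in $(N,\mathcal S)$. The proofs of Lemma~\ref{basic}, Theorem~\ref{ismodel}, and Lemma~\ref{inj} only use closure of $A$ under arithmetical definitions, except for $(S_\varphi)$, which uses comprehension for $\varphi$. There are two places where it mattered that the numbers are standard.

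The first is quantifier-free induction, together with the existence of least witnesses in the proof of $\QFAC^{1,0}$. By $(*)$, a quantifier-free formula with one number variable and parameters from $\M$ defines a set in $\mathcal S$. Both facts therefore follow from induction in $(N,\mathcal S)$.

The second is Lemma~\ref{inj}. We still index the list $a_0,a_1,\dots$ by the standard numbers, while $j$ ranges over $N$. The least $i$ then exists, and the least $j$ for this $i$ exists by arithmetical induction. For standard $k$, the function $\lambda n.Y((a_k)_n)$ is defined by a distinction of $k+1$ cases, each arithmetical in $a_0,\dots,a_k$, so it is in $A$.

Finally, Lemma~\ref{count} and the implication $\LIND\to\HBU$ were proved in $\ACAo$.
\end{proof}

\begin{cor}
The systems $\ACAo$, $\CAo$, and $\Z_2^\omega$, each extended by $\neg\NIN+\neg\HBU+\neg\LIND$, are conservative for second-order sentences over $\ACA$, $\CA$, and $\Z_2$ respectively. If $T$ is any set of second-order sentences consistent with $\Z_2$, then $\Z_2^\omega+T$ proves none of $\NIN$, $\HBU$, and $\LIND$.
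\end{cor}
\begin{proof}
A sentence that is unprovable in one of the second-order systems fails in a countable model of that system. Likewise, $\Z_2+T$ has a countable model. Apply Theorem~\ref{expand} to these models.
\end{proof}

We close by marking the limits of the construction.

\begin{rem}[Choice and computability]\label{limits}
The axiom $\QFAC^{0,1}$ fails in $\M$. Indeed, take $Y$ from Lemma~\ref{inj} for the identity relation, and let $i(f)$ be the first coordinate of $Y(f)$. By diagonalisation, the columns of finitely many members of $A$ do not exhaust $A$, so $\M$ satisfies $(\forall n)(\exists f)(i(f)\ge n)$. However, $i$ is bounded on every sequence in $\M$. Nor do we claim that $\M$ is closed under S1--S9. Neither property is part of $\Z_2^\omega$ or is needed for Theorems~\ref{main} and~\ref{lind}. The later results in \cite{NS2,NS3,NS4}, which add choice axioms to $\Z_2^\omega$ on the negative side, are not reproved here.
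\end{rem}

\end{document}
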